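# Viscous corrections to the 3/2 law in Burgers turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The periodic 1D Burgers equation with a smooth white-in-time force is studied at fixed viscosity $\nu$. We find all the power terms in the exponent of the probability of a large negative velocity gradient. If the correlator of the force gradient does not grow with distance, then
$$\ln \mathsf P(u_x<-a)=-c_0v^3-c_1\nu v^2-c_2\nu^2v+O(v^\alpha),\qquad v=\sqrt{2\nu a},$$
for every $\alpha>0$. The first term is the known $3/2$ law. All three coefficients are given by quadratures, and $c_1>0$, so the effective exponent approaches $3/2$ from below. The expansion is proved for the stationary measure itself, with the fluctuations around the instanton included.

## I. Introduction

Let the velocity $u$ obey the Burgers equation with a Gaussian force,
$$u_t+uu_x-\nu u_{xx}=\phi,\qquad \langle\phi(x,t)\phi(x',t')\rangle=\delta(t-t')\chi(x-x'). \tag{1}$$
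The spatial period is $2\pi$, and $\chi\not\equiv0$ is smooth with zero mean. We take the stationary solution with zero spatial mean, which is homogeneous and smooth in $x$ [1,2].

The right tail of the gradient distribution is a cubic exponential [3–5]. The left tail has an algebraic range at small viscosity [6], and beyond it is formed inside rare strong shocks. Balkovsky, Falkovich, Kolokolov and Lebedev [7] predicted from instanton estimates that there $\ln\mathsf P\propto-|u_x|^{3/2}$. Chernykh and Stepanov [8] confirmed the exponent by solving the instanton equations on the line numerically and analyzing their long-time behavior.

The approach to this law is slow. The local exponent in [8] is still about $1.44$ at $|u_x|/2\nu\approx150$. Gotoh [9] measured $1.15$, and Grafke *et al.* [10] traced this value to the preasymptotic range of the numerically computed action. An approximate analytic instanton for velocity differences is given in [11]. Fluctuations around the instanton have been treated by cumulants [12] and by numerical one-loop calculations [13,14]. The stationary large deviation principle of [15] concerns weak noise at fixed viscosity. In the far tail, the effective viscosity vanishes together with the noise.

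Here we go beyond the leading term. We assume that the correlator $-\chi''$ of the force gradient does not grow with distance:
$$\chi'''(x)\ge0\quad\text{for }0\le x\le\pi. \tag{2}$$
For $\chi=\sum\chi_j\cos jx$ it is enough that $\chi_1\ge\sum_{j\ge2}j^4\chi_j$. This covers single-mode forcing and, after rescaling, the correlator $(1-x^2)e^{-x^2/2}$ of [8] periodized with a period up to $3.6$. We prove that, as $a\to\infty$,
$$\ln\mathsf P(u_x<-a)=-\mathcal S+O(v^\alpha),\qquad \mathcal S=c_0v^3+c_1\nu v^2+c_2\nu^2v,\qquad v=\sqrt{2\nu a}, \tag{3}$$
for every $\alpha>0$. The new content is the two subleading terms and the bound on the remainder.

The proof follows the two particles that finally meet in the shock. For the right tail, Lagrangian and two-point reductions were used in [5,16]. The passage to a co-moving frame comes from [7,17], and Gurarie [17] used it to sum the fluctuations for a quadratic correlator.

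Section II gives the saddle-point trajectory and the coefficients. Section III expresses the gradient inside the shock through a smooth field outside it. Section IV expands this expression and the statistical weight, and Sec. V proves (3).

## II. Saddle-point trajectory

Put $U(x,t)=u(x,t/v)/v$ and $\epsilon=\nu/v$. Then
$$dU+(UU_x-\epsilon U_{xx})\,dt=dB, \tag{4}$$
where $B$ is a Wiener process with covariance $v^{-3}\chi\,dt$ and $B(x,0)=0$. We need the probability of
$$\Omega=\{-2\epsilon U_x(\pi,0)>1\}.$$
We write $\tau=1+|t|$, $\tau_0=1+|t_0|$, and so on. Let $\mathcal H$ be the Hilbert space with reproducing kernel $\chi$. Put $\mu=-\chi''(0)$, $G=2\pi\chi(0)$ and
$$g(\ell)=\int_0^\ell[\chi(0)-\chi(x)]dx,\qquad \Lambda(\ell)=(g/G)^{1/3},\qquad \kappa_\ell(x)=\chi(x-\tfrac\ell2)-\chi(x+\tfrac\ell2). \tag{5}$$
Then $g=\mu\ell^3/6+O(\ell^5)$ and $\|\kappa_\ell\|_{\mathcal H}^2=2g'$. Condition (2) gives $\chi_1>0$, so $\sin x\in\mathcal H$ and $g'>0$ on $(0,2\pi)$. It also makes the odd function $\kappa_\ell$ concave on $[0,\pi]$ for $0\le\ell\le2\pi$, because $x-\ell/2$ is at least as close to $2\pi\mathbb Z$ as $x+\ell/2$.

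A *pair* consists of two solutions $x_-<x_+$ of Newton's equation $d\dot x=dB(x,t)$. Integrals along such $C^1$ curves are defined by parts. Set
$$\xi=\frac{x_++x_-}2,\qquad \ell=x_+-x_-,\qquad w=\dot\ell,\qquad V=\frac{\max(w,0)^3}{9g(\ell)},\qquad\lambda=\partial_wV.$$
We have $w\,\partial_\ell V=-\lambda^2g'$. For a force $dB=f\,dt$ this gives
$$\dot V=\tfrac12\|f\|_{\mathcal H}^2-\tfrac12\|f-\lambda\kappa_\ell(\cdot-\xi)\|_{\mathcal H}^2. \tag{6}$$
The last term vanishes for the *instanton*, the pair $\pm x_*=\pm\ell_*/2$ with
$$\dot\ell_*=w_*=2\Lambda(\ell_*)^2,\qquad\ell_*(0)=2\pi,\qquad f_*=\frac{4\Lambda(\ell_*)}{3G}\kappa_{\ell_*},\qquad B_*=\int_0^tf_*\,dt'. \tag{7}$$
Its particles leave $x=0$ at $t=-\infty$ and meet at the opposite point of the circle with velocities $\pm1$.

From now on $\Lambda$ without an argument means $\Lambda(\ell_*(t))$. Put $\sigma=\dot\Lambda/\Lambda$, $s_*=w_*/\ell_*$ and $f_j=\partial_x^jf_*(x_*,t)$. From $\dot\Lambda=2g'/3G$ we get $\ddot x_*=f_*(x_*,t)$ and
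$$\dot\sigma+\sigma^2=f_1,\qquad\sigma(0)=0,\qquad\sigma>0\text{ for }t<0. \tag{8}$$
Both $\ell_*$ and $\Lambda$ are of order $1/\tau$. Also $\tau\sigma\to1$ as $t\to-\infty$, $s_*=\sigma+O(\tau^{-3})$, and $f_*$ with all its $x$-derivatives is $O(\tau^{-2})$.

A periodic solution driven by $f_*$ stays odd and concave on $(0,\pi)$ if it is so initially. This is the maximum principle for $U_{xx}$, and it passes to entropy solutions ($\epsilon=0$). The latter therefore have no shocks in $(-\pi,\pi)$, and a Newtonian trajectory starting on the graph of such a solution stays on it until it reaches $\pm\pi$.

Let $U_*$ be the limit as $t_0\to-\infty$ of the entropy solutions that equal $s_*(t_0)x$ on $(-\pi,\pi)$ at time $t_0$. It exists by $L^1$ contraction, and $U_*(x_*,t)=\dot x_*$.

The viscous corrections involve the higher derivatives of $U_*$ at $x_*$. Put $\sigma_1=\sigma$ and
$$\begin{aligned}\sigma_2&=\Lambda^{-3}\!\int_{-\infty}^t\!\Lambda^3f_2, &\sigma_3&=\Lambda^{-4}\!\int_{-\infty}^t\!\Lambda^4(f_3-3\sigma_2^2),\\ \sigma_4&=\Lambda^{-5}\!\int_{-\infty}^t\!\Lambda^5(f_4-10\sigma_2\sigma_3),\quad &E_*&=\Lambda^{-1}\!\int_{-\infty}^t\!\Lambda\sigma_2.\end{aligned} \tag{9}$$
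We also need the conjugate functions
$$p_2=\Lambda^3\!\int_t^0\!\Lambda^{-2},\qquad p_1=\Lambda^2\Big[1+\int_t^0\frac{3p_2\sigma_2+\Lambda E_*}{\Lambda^2}\Big],\qquad p_0=\frac{p_1\sigma-p_2\sigma_2}{\Lambda^2}. \tag{10}$$
Let superscripts $o$ and $e$ denote odd and even parts in $x$. Define the odd function $K(t)\in\mathcal H$ by
$$\langle K,f\rangle_{\mathcal H}=(p_1\partial_x-p_2\partial_x^2-p_0)f^o\big|_{x=x_*}. \tag{11}$$
Its squared norm is obtained by applying this operator to $\frac12[\chi(x-x')-\chi(x+x')]$ in both variables.

Here $p_0,p_2=O(1)$ and $\sigma_2,\sigma_4=O(\tau^{-2})$, while $\sigma_3,E_*,p_1,K$ are $O(1/\tau)$. Each time derivative adds a factor $1/\tau$. Hence the following numbers are finite:
$$\gamma_0=-E_*(0),\qquad\gamma_1=\int_{-\infty}^0\big[p_1(\sigma_3-E_*\sigma_2)-p_2(\sigma_4-E_*\sigma_3)\big]dt. \tag{12}$$

**Theorem.** *Under condition (2), the expansion (3) holds for every fixed $\nu>0$ and every $\alpha>0$, with*
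$$c_0=\frac4{9\pi\chi(0)},\qquad c_1=3c_0\gamma_0,\qquad c_2=3c_0(\gamma_1+\gamma_0^2)-\frac92c_0^2\int_{-\infty}^0\|K\|_{\mathcal H}^2dt. \tag{13}$$

Changing the variable from $t$ to $\ell$ gives
$$\gamma_0=\frac1{3G}\iint_{0<\ell<\ell'<2\pi}\frac{\Lambda(\ell)^2}{\Lambda(\ell')^4}\,[\chi''(\ell)-\chi''(0)]\,d\ell\,d\ell'>0. \tag{14}$$
For $\chi\propto\cos x$ this is $\gamma_0=\frac15\int_0^{2\pi}\big(\frac{\ell-\sin\ell}{2\pi}\big)^{1/3}d\ell$.

## III. Velocity field near the instanton

### A. Parameters

Fix $\alpha\le1/10$ and an integer $k\ge4/\alpha$. It suffices to prove (3) with the remainder $O(v^{4\alpha})$. We choose small numbers $\rho,\eta,\delta,1/\tau_1$ in this order, each sufficiently small in terms of the preceding ones, and then let $v\to\infty$. The time $t_1<0$ corresponds to $\tau_1$, and $t_2$ is defined by $x_*(t_2)=\pi/2$.

Unless stated otherwise, positive constants $C,c$ depend only on $\chi,\nu,\alpha,\rho$. A quantity is *negligible* if it is $O(e^{-cv^\alpha})$. The $C^j$ norm in $x$ is $\|\cdot\|_j$. Put $b=B-B_*$ and $\|b\|=\sup_{[t_0,0]}\|b(t)\|_k$.

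An initial time $t_0$, a profile $U_0$ and a force are called *admissible* if $\tau_1\le\tau_0\le2v^{1-\alpha}$, $\|b\|\le\delta/\tau_0$, and
$$U_0=s_*(t_0)[(1+\varsigma)x+y]\qquad\text{or}\qquad U_0=s_*(t_0)[\sin x+\varphi(x)]. \tag{15}$$
Here $|\varsigma|,|y|,\|\varphi\|_k\le\delta$, and $\varphi$ is periodic with zero mean. Note that $\epsilon\tau_0=O(v^{-\alpha})$. The *tube* is the region $|x|\le x_*(t)+\rho$.

### B. Cauchy problem for $\tilde U$

We remove the shock by changing the force outside the tube. Let $\tilde f_*$ equal $f_*$ in the tube. Outside it, let the second derivative of $\tilde f_*$ be that of $f_*$ times a smooth cutoff in $|x|-x_*$, vanishing beyond $2\rho$. By concavity, $\partial_x\tilde f_*\ge f_1-C_0\rho\tau^{-2}$ on the whole line, where $C_0$ denotes constants independent of $\rho$.

Modify $\sin x$ in (15) in the same way, and leave linear data unchanged. Let $\tilde b$ be $b$ times a fixed even compactly supported cutoff equal to $1$ on $[-4,4]$. The *outer solution* $\tilde U$ starts from the modified data and solves
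$$d\tilde U+(\tilde U\tilde U_x-\epsilon\tilde U_{xx})dt=\tilde f_*dt+d\tilde b,\qquad x\in\mathbb R. \tag{16}$$
A superscript $0$ marks solutions with $\epsilon,b,\varsigma,y,\varphi$ all zero.

**Lemma 1.** *For admissible data, $t_0\le t\le0$ and $1\le j\le k-2$,*
$$\tilde U_x\ge\sigma-\frac{C_0\rho}\tau,\qquad|\partial_x^j\tilde U|+\frac{|\tilde U|}{1+|x|}\le\frac C\tau,\qquad|\tilde U-\tilde U^0|\le\frac{C\delta(1+|x|)}\tau. \tag{17}$$

*Proof.* Put $Y=\tilde U-\tilde b$ and argue by continuity in $t$. While the bounds on $\tilde U$ and $\tilde U_x$ hold, the terms containing $\tilde b$ in the equation for $Y_x$ are $O(\delta\tau^{-2})$.

By the maximum principle and (8), the positive part $n$ of $\sigma-\inf Y_x$ obeys $\dot n\le n^2+C_0\rho\tau^{-2}$, with $n(t_0)\le C_0\rho/\tau_0$. Hence $n\le2C_0\rho/\tau$ for small $\rho$. The opposite Riccati inequality gives $Y_x\le C/\tau$.

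Next, $Y_t-\epsilon Y_{xx}+\tilde U_xY=\tilde f_*+O(\delta\tau^{-2})$ has the barriers $\pm C\sqrt{1+x^2}/\tau$. This closes the continuity argument. For $j\ge2$, induction gives
$$\big[\partial_t+\tilde U\partial_x-\epsilon\partial_x^2+(j+1)\tilde U_x\big]\partial_x^jY=O(\tau^{-2}),$$
and $\pm C/\tau$ are barriers once $kC_0\rho<1/2$. Finally, $A=Y-\tilde U^0$ obeys
$$A_t+\tilde U^0A_x+\tilde U_xA=\epsilon\tilde U_{xx}-\tilde U^0\tilde b_x-\tilde b\tilde U_x=O(\delta\tau^{-2}),$$
with the barriers $\pm C\delta\sqrt{1+x^2}/\tau$. ∎

In particular, for $t'<t$,
$$\exp\Big(-\int_{t'}^t\inf_x\tilde U_x\Big)\le C(\tau/\tau')^{3/4}. \tag{18}$$

### C. Cauchy problem for $U$

Write $U=h_x$, where $dh+(\frac12h_x^2-\epsilon h_{xx})dt=d\int_0^xB$ and $h(0,t_0)=0$. The Hopf–Cole function $Z=e^{-h/2\epsilon}$ solves a linear equation. Define $\tilde h$ and $\tilde Z$ likewise.

**Lemma 2.** *Let $U$ solve (4) on the line with admissible data. Then*
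$$|h-h^0|\le C\delta/\tau\quad\text{for }|x|\le\pi. \tag{19}$$
*At $t=t_2$, both $Z/\tilde Z-1$ and $U-\tilde U$ are negligible for $|x|\le\pi/2+\rho/4$.*

*Proof.* Put $\mathcal B=\int_0^xb$ and $F=\int_0^xf_*$. The stochastic control formula [18] reads
$$(h-\mathcal B)(x,t)=\inf_q\mathsf E\Big[\int_{t_0}^t\big(\tfrac12q^2-qb+\epsilon b_x+F\big)dt'+(h-\mathcal B)(X(t_0),t_0)\Big].$$
The fields are taken at $X(t')=x-\int_{t'}^tq+\sqrt{2\epsilon}\,\mathsf w(t-t')$, where $\mathsf w$ is a Brownian motion.

Use $|qb|\le\delta q^2+b^2/\delta$ and $|F|+|F_x|\le C\tau^{-2}$. Setting $\epsilon,b,\varsigma,y,\varphi$ to zero then changes the cost by at most $C\delta$ times its nonnegative quadratic part, plus $C(\delta+\sqrt{\epsilon\tau_0}+\epsilon\tau_0/\delta)/\tau$. The rest of the cost is $O(1/\tau)$, and so is the cost of $q=0$. This proves (19).

On $[-\pi,\pi]$, $U^0$ is one of the periodic concave solutions of Sec. II, since folding a path at $\pm\pi$ does not raise its cost.

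For $t\le t_2$ we have $\tilde U^0_x\ge c/\tau$. The difference $e=\tilde U^0(x_*,t)-\dot x_*$ obeys $\dot e=-\tilde U^0_xe$ and stays $O(\tau_0^{-4})$. Therefore both $\tilde U^0$ and, by (17), $\tilde U$ satisfy
$$\operatorname{sgn}(x)\,\tilde U>\dot x_*\qquad\text{for }\rho/2\le|x|-x_*\le\rho,\quad t\le t_2. \tag{20}$$
So the backward characteristics of $\tilde U^0$ stay in the tube, where they also carry $U^0$. Thus $h^0=\tilde h^0$ in the tube.

Integrating (17), and using the equation for $\tilde h$ at $x=0$, gives $|\tilde h-\tilde h^0|\le C\delta/\tau$ there. Consequently $\psi=Z/\tilde Z\le e^{C\delta/\epsilon\tau}$ in the tube.

In the tube $\psi_t+\tilde U\psi_x=\epsilon\psi_{xx}$ and $\psi(t_0)=1$. Start the backward diffusion of this equation in $|x|\le x_*+\rho/2$. By (20), it can leave the tube only if its Brownian part oscillates by $\rho/2$. An exit by time $t'$ thus has probability at most $4e^{-c/\epsilon\tau'}$.

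Summing over dyadic $\tau'\le2\tau_0$ gives $|\psi-1|\le C\sum e^{(C\delta-c)/\epsilon\tau'}$, which is negligible. Interior parabolic estimates give the same for $\psi_x$. ∎

### D. Kink

The gradient inside the viscous shock (the kink) is governed by
$$\Phi(x)=\tfrac12\big[\tilde U(x,0)-\tilde U(x-2\pi,0)\big]-\tfrac\epsilon2\big[\tilde U_x(x,0)+\tilde U_x(x-2\pi,0)\big]. \tag{21}$$

**Lemma 3.** *Let $\tilde U$ have admissible data. Let $U$ be a periodic solution of (4) on $[t_2,0]$ with the same $B$, with $|U|\le C$, and with $|\int_0^x(U-U_*)(x',t_2)dx'|\le\eta$ for $|x|\le\pi$. Suppose that at $t_2$, on the intervals $I_\pm=\{|x\mp\pi/2|\le\rho/4\}$, we have $Z=\psi\tilde Z$ up to a negligible relative error, where $0\le\pm\psi_x\le C\psi/\epsilon$. Then the following hold up to negligible terms.*

*(i) On $\Omega$, $\Phi(\pi)\ge1-C\epsilon^2\max_\pm\tilde U_x(\pm\pi,0)^2$.*

*(ii) If $\psi=1$, $U$ has zero mean, $|x-\pi|\le\eta/2$ and $\tilde h(x,0)=\tilde h(x-2\pi,0)$, then $-2\epsilon U_x(x,0)\ge2\Phi(x)-1$.*

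*Proof.* The characteristics of $\tilde U^0$ near $x_*$ carry $U^0$ until they reach $\pi$. Letting $t_0\to-\infty$ in (17), we see that $U_*$ is Lipschitz and positive just to the left of $x=\pi$ for $t$ near $0$. So $x=\pi$ is a shock of $U_*$. The inviscid variational problem on $[t_2,0]$ then has exactly two minimizers ending at $(\pi,0)$, namely $x_*$ and $2\pi-x_*$.

The function $Ze^{\mathcal B/2\epsilon}$ has a Feynman–Kac representation with the drift $b$ and the potential $(\frac12b^2-\epsilon b_x-F)/2\epsilon$. Consider the paths from $|x-\pi|\le\eta$ that stay within $\rho/4$ of neither minimizer. Their action exceeds the minimum by a constant when $\eta$ and $\|b\|$ are small. By the Laplace principle [19], their relative weight is $O(e^{-c/\epsilon})$. On the other paths the coefficients agree with those of the outer problem, after a shift by $2\pi$ for the second minimizer.

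Extend $\psi|_{I_\pm}$ by constants and evolve it by $\psi_t+\tilde U\psi_x=\epsilon\psi_{xx}$, obtaining $\psi_\pm$. By the hypothesis and the proof of Lemma 2, $\ln\psi_\pm$ oscillates by at most $C\eta/\epsilon$. The diffusion with drift $\tilde U$ leaves the $\rho/4$-neighborhood of $\pm x_*$ with probability $O(e^{-c/\epsilon})$. Hence, up to a negligible relative error,
$$Z(x,0)=(\psi_+\tilde Z)(x,0)+\varkappa\,(\psi_-\tilde Z)(x-2\pi,0),\qquad|x-\pi|\le\eta, \tag{22}$$
where $\varkappa=Z(x+2\pi)/Z(x)$ is constant. The logarithmic derivatives of all terms are bounded by powers of $v$. By interpolation, (22) may therefore be differentiated twice.

In case (ii) the two terms of (22) are equal. Let $J$ be the first term of (21) and let $\Sigma$ be the sum of the two slopes. Then $-2\epsilon U_x=J^2-\epsilon\Sigma\ge2J-1-\epsilon\Sigma=2\Phi-1$.

For (i), the function $p=\pm\partial_x\psi_\pm\ge0$ equals $\mathsf E[e^{-\int\tilde U_x}p(X(t_2),t_2)]$, where $X$ is the backward diffusion. The Bismut formula [20] gives $p_x$ as the same expectation with an extra factor $N$. By (17), $N$ is $O(1)$ plus $\epsilon^{-1/2}$ times a stochastic integral with bounded integrand. So $\epsilon|N|>1/2$ has probability $O(e^{-c/\epsilon})$, and at $t=0$
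$$\epsilon|\partial_x^2\psi_\pm|\le\tfrac12|\partial_x\psi_\pm|+O(e^{-c/\epsilon})\psi_\pm. \tag{23}$$

For any constant $q$ we have $-2\epsilon U_x\le(2\epsilon\partial_x+q)^2Z/Z$. By (22), the right side is a convex combination of the values at $\pm\pi$ of
$$(\tilde U-q)^2-2\epsilon\tilde U_x-4\epsilon\big[(\tilde U-q)\partial_x\psi_\pm-\epsilon\partial_x^2\psi_\pm\big]/\psi_\pm.$$
Since $\tilde U(\pm\pi,0)$ is close to $\pm1$, there is a small $q$ for which $(\tilde U-q)^2-2\epsilon\tilde U_x$ is the same at both points. The last term is nonpositive by (23), up to a negligible error, so on $\Omega$ this common value is at least $1$. Thus
$$\tilde U(\pi,0)-\tilde U(-\pi,0)\ge\sum_\pm\sqrt{1+2\epsilon\tilde U_x(\pm\pi,0)},$$
which gives (i). ∎

## IV. Viscous instanton

### A. Structure

The distance of a pair from the instanton is measured by
$$\Delta(t)=|\xi|+\tau|\dot\xi|+|\ell/\ell_*-1|+|w/w_*-1|.$$
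We call a pair *regular* if $\Delta\le C\delta\tau/\tau_0$ and the conditions $\dot x_\pm(t_0)=U_0(x_\pm(t_0))$, $x_\pm(0)=\pm\pi$ hold within $v^{-10}$. A regular pair lies in the tube.

The *residual force* $\beta$ of a pair is defined by
$$d\beta(x,t)=dB(\xi+x,t)-\lambda\kappa_\ell(x)\,dt,\qquad\beta(x,0)=0. \tag{24}$$
Like $\ell$ and $w$, it is Galilean invariant. Put $M_j=\sup_t\|\beta(t)\|_j$ and $\omega=|w(0)/2-1|$. Define $T$ and $\varpi$ by $\ell=\ell_*(T)$ and $w=(1+\varpi)w_*(T)$. Newton's equations become
$$d\dot\xi=d\beta^e(\ell/2),\qquad d\varpi=\frac{d\beta^o(\ell/2)}{\Lambda(\ell)^2},\qquad dT=(1+\varpi)dt. \tag{25}$$

**Lemma 4.** *(a) For admissible linear data there is a regular pair that satisfies the boundary conditions exactly.*

*(b) Every regular pair with admissible data has $M_{k-1}\le C\tau_0^{-1}\ln\tau_0$.*

*(c) Let $x_\pm(0)=\pm\pi$ and $\dot\xi(0)=0$. As long as $\Delta$ is small,*
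$$\Delta\le C(\omega+\tau M_1),\qquad\|b\|\le C(\omega+M_{k+1}\ln\tau_0).$$

*Proof.* (a) Put $z=\ell-\ell_*$. Equation (8) and the Taylor expansion of the odd function $f_*$ give
$$\begin{aligned}d[\Lambda(\dot\xi-\sigma\xi)]&=\Lambda\big[\tfrac12db(x_+)+\tfrac12db(x_-)+O(\Delta^2\tau^{-2})dt\big],\\ d[\Lambda(\dot z-\sigma z)]&=\Lambda\big[db(x_+)-db(x_-)+O(\Delta^2\tau^{-3})dt\big].\end{aligned}$$
Insert trial curves with $\Delta\le C_1\delta\tau/\tau_0$ in the right sides and in the initial conditions. The latter give $\dot\xi-\sigma\xi=O(\delta/\tau_0)$ and $\dot z-\sigma z=O(\delta/\tau_0^2)$ at $t_0$. After integration by parts, the terms with $b$ contribute $O(\|b\|/\tau)$ and $O(\|b\|/\tau^2)$. Hence
$$|\dot\xi-\sigma\xi|+\tau|\dot z-\sigma z|\le C(\delta+C_1^2\delta^2)/\tau_0.$$
Integrating back from $\xi(0)=z(0)=0$ gives new curves with $\Delta\le C(\delta+C_1^2\delta^2)\tau/\tau_0$ and equicontinuous velocities. For $C_1=2C$ and small $\delta$, Schauder's theorem gives a fixed point.

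(c) Integration by parts in (25), with $|\beta^o(\ell/2)|\le M_1\ell$, gives $|\dot\xi|\le CM_1$ and $|\varpi|\le\omega+C\tau M_1$. Then $|T-t|\le C\tau(\omega+\tau M_1)$, and the bound on $\Delta$ follows. The bound on $b$ follows from
$$b(x,t)=\int_0^t[\lambda\kappa_\ell(x-\xi)-f_*(x)]dt'+\beta(x-\xi,t)+\int_0^t\dot\xi\,\beta_x(x-\xi,t')dt', \tag{26}$$
whose first integrand is $O(\Delta\tau^{-2})$ with all its $x$-derivatives.

(b) The same integration by parts, with $b$ and $\beta$ interchanged, gives $M_{k-1}\le C\|b\|+C\int\Delta\tau^{-2}dt$. ∎

### B. Action

Put
$$\mathcal L=\int_{t_0}^0\langle K,d\beta\rangle_{\mathcal H},\qquad r=\frac{w(0)}2-1-\epsilon\gamma_0-\epsilon^2\gamma_1-\epsilon\mathcal L,\qquad R=\Big(\frac v{\tau_0}\Big)^2\ln^2v.$$

**Lemma 5.** *For a regular pair with admissible data, $\tilde U_x(\pm\pi,0)=O(1/\tau_0)$ and*
$$\Phi(\pi)=1+r+O(v^{-3}R). \tag{27}$$

*Proof.* On each trajectory put $U_j=\partial_x^j\tilde U(x_\pm,t)$ and $\epsilon E=\tilde U(x_\pm,t)-\dot x_\pm$. Differentiating (16) gives
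$$\dot E=-U_1E+U_2,\qquad dU_j=\big[-Q_j+\epsilon(U_{j+2}-EU_{j+1})\big]dt+d\,\partial_x^jB, \tag{28}$$
with
$$Q_1=U_1^2,\quad Q_2=3U_1U_2,\quad Q_3=4U_1U_3+3U_2^2,\quad Q_4=5U_1U_4+10U_2U_3.$$

For a quantity $X$ with values $X^\pm$ on the two trajectories, use the norm $[X]=|X^+|+\tau|X^+-X^-|$. It satisfies $[XY]\le C[X][Y]$. Lemma 1 and $\ell\le C/\tau$ give $[U_j]\le C/\tau$. Applying (18) to $E^\pm$ and then to $E^+-E^-$ gives $[E]\le C$.

On the left trajectory read $(-1)^{j+1}\sigma_j$ for $\sigma_j$ and $-E_*$ for $E_*$. These functions solve (28) on the instanton with $\epsilon=0$. Subtract the equations for $j=1,\dots,4$ in turn.

Each difference $U_j-\sigma_j$ solves a linear equation with damping at least as strong as in (18). Its initial value is $O(1/\tau_0)$. Its source is $d\,\partial_x^jb$ plus a term of norm $O(1/\tau\tau_0)$. The same holds for the difference between the two trajectories, with an extra factor $1/\tau$. Integrating by parts in the term with $b$, and then integrating the equation for $\Lambda(E-E_*)$, we get
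$$[U_j-\sigma_j]\le\frac C{\tau_0}\quad(j\le4),\qquad[E-E_*]\le\frac{C\tau\ln\tau_0}{\tau_0}. \tag{29}$$
Since $\sigma(0)=0$, the first claim follows.

Now evaluate all instanton functions at $T$ rather than $t$, and put $n_j=U_j-(1+\varpi)\sigma_j$ and $m=E-E_*$. They obey the same bounds (29). Because $\lambda\kappa_\ell=(1+\varpi)^2f_*(\cdot,T)$, equations (28) give exactly
$$\begin{aligned}dn_1&=-2\sigma n_1dT-n_1^2dt+\epsilon(U_3-EU_2)dt+d\beta_x-\sigma\,d\varpi,\\ dn_2&=-3(\sigma n_2+\sigma_2n_1)dT-3n_1n_2dt+\epsilon(U_4-EU_3)dt+d\beta_{xx}-\sigma_2d\varpi,\\ dm&=-\sigma m\,dT+(n_2-n_1E_*-n_1m)dt,\end{aligned}$$
with $\beta$ taken at $\pm\ell/2$. Consider
$$A=\tfrac12\big[p_1(n_1^++n_1^-)-p_2(n_2^+-n_2^-)-\Lambda(m^+-m^-)\big].$$
By (10), $\dot p_2=3\sigma p_2-\Lambda$ and $\dot p_1=2\sigma p_1-3p_2\sigma_2-\Lambda E_*$. So the terms linear in $n_1,n_2,m$ cancel in $dA$, except for those multiplied by $\varpi$.

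By (29), the latter terms and the quadratic terms are $O(\tau^{-1}\tau_0^{-2}\ln\tau_0)dt$. The terms with $\epsilon$ give $\epsilon$ times the integrand of (12), with the same error. By (11) and (25), the terms with $\beta$ and $d\varpi$ add up to $\langle K(T),d\beta\rangle_{\mathcal H}$.

Integration by parts and Lemma 4(b) show that replacing $K(T)$ by $K(t)$ changes the integral by $O(\tau_0^{-2}\ln^2\tau_0)$. The value $A(t_0)$ and the part of $\epsilon\gamma_1$ coming from $t<t_0$ are both $O(\tau_0^{-2})$. Therefore
$$A(0)=\mathcal L+\epsilon\gamma_1+O(\tau_0^{-2}\ln^2\tau_0).$$
At $t=0$ we have $p_1=\Lambda=1$ and $p_2=\sigma=0$. So $\Phi(\pi)=w(0)/2-\epsilon\gamma_0-\epsilon A(0)+O(v^{-10})$, which is (27). ∎

We now compute the statistical weight. Start a pair at a fixed time $t_0$ from fixed positions and velocities. By Girsanov's theorem, there is a measure $\mathsf Q_0$ under which the increments of $\beta$ have the law that those of $B$ have under $\mathsf P$. The change of measure is stopped if $\Delta$ exceeds $1/2$, which does not affect the pairs we use. Its density is $\exp[v^3\int(\lambda\,dw-\lambda^2g'dt)]$. Itô's formula gives
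$$dV=\lambda\,dw-\lambda^2g'dt+\tfrac23v^{-3}d\ln g,$$
so $\ln(d\mathsf P/d\mathsf Q_0)=-v^3[V(0)-V(t_0)]+O(\ln v)$.

Define a second measure by
$$\frac{d\mathsf Q}{d\mathsf Q_0}=\exp\Big(-3c_0\epsilon v^3\mathcal L-\tfrac92c_0^2\epsilon^2v^3\int_{t_0}^0\|K\|^2_{\mathcal H}dt\Big).$$
Under $\mathsf Q$ the process $\beta$ has the additional odd drift $-3c_0\epsilon K$, whose integral is $O(\epsilon\ln\tau_0)$.

For a regular pair, $V(0)=c_0(1+\epsilon\gamma_0+\epsilon^2\gamma_1+\epsilon\mathcal L+r)^3+O(v^{-10})$ and $\mathcal L=O(\tau_0^{-1}\ln\tau_0)$. When the cube is expanded, the term linear in $\mathcal L$ cancels against $d\mathsf Q/d\mathsf Q_0$. With the coefficients (13) we obtain
$$\ln\frac{d\mathsf P}{d\mathsf Q}=-\mathcal S+v^3V(t_0)-\theta v^3r+O(R),\qquad2c_0\le\theta\le4c_0. \tag{30}$$

## V. Tail probability

### A. Localization

By the Gaussian isoperimetric inequality [21], with probability at least $1-e^{-Iv^3}$ we can write
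$$B=\int_0^tf\,dt'+B'\ \text{ on }[-2v,0],\qquad\tfrac12\int\|f\|_{\mathcal H}^2dt\le I,\qquad\|B'\|_k\le C/v.$$
Put $S=\max_x(U-B')_x$. Since $|U|\le2\pi S+C/v$ and $|f_x|\le\sqrt\mu\|f\|_{\mathcal H}$, the maximum principle gives
$$\dot S\le-S^2+\frac Cv\Big(S+\frac1v\Big)+\sqrt\mu\,\|f\|_{\mathcal H}.$$
For $t>t'$, let $S_1$ be the positive part of $S-C'/v-1/(t-t')$, with $C'$ large. It obeys $\dot S_1\le-S_1^2+\sqrt\mu\|f\|_{\mathcal H}$, so $\frac d{dt}(2S_1^3/3\mu)\le\frac12\|f\|^2_{\mathcal H}$. Consequently
$$\max_xU_x(x,t)\le\frac Cv+\frac1{t-t'}+\Big(\frac{3\mu}4\int_{t'}^t\|f\|_{\mathcal H}^2\Big)^{1/3}, \tag{31}$$
$$\mathsf P\Big(\sup_{-v\le t\le0}\max_xU_x\ge s\Big)\le\exp\Big[-\frac2{3\mu}(vs-C)^3\Big]\qquad(vs>C). \tag{32}$$

**Lemma 6.** *Take a sequence of such realizations in $\Omega$ with $v\to\infty$ and $I\to c_0$. Then $f\to f_*$ in $L^2(dt;\mathcal H)$, and $U(t)\to U_*(t)$ in $L^1$ for each $t$.*

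*Proof.* By (31), along a subsequence $f$ converges weakly to some $\bar f$, and $U$ converges to an entropy solution $\bar U$ driven by $\bar f$. Inequality (31) holds for $\bar U,\bar f$ without the term $C/v$. So $\bar U$ and $\sup\bar U_x$ tend to zero as $t\to-\infty$.

A subsequence of $U(\pi+\epsilon x,\epsilon t)$ converges, together with its $x$-derivative, to a bounded solution of $W_t+WW_x=W_{xx}$ on $t\le0$. By the one-sided bound (31), its values lie between $\bar U(\pi+0,0)$ and $\bar U(\pi-0,0)$.

Every positive solution of the heat equation on $t<0$ has the form $\int e^{-qx/2+q^2t/4}m(dq)$ with $m\ge0$ [22]. Apply this to the Hopf–Cole function of $W$. Then $-2W_x$ is the variance of a probability measure supported between these two values. It is at least $1$ at the origin, so the jump of $\bar U$ is at least $2$.

Take the extreme backward characteristics of $\bar U$ from $(\pi-0,0)$ and $(-\pi+0,0)$. They obey Newton's equation, carry $\bar U$ and do not cross [23]. They form a pair with $\ell(0)=2\pi$ and $w(0)\ge2$. Also $V\le C(\sup\bar U_x)^3\to0$ as $t\to-\infty$. By (6),
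$$c_0\le V(0)\le c_0-\tfrac12\int\|\bar f-\lambda\kappa_\ell(\cdot-\xi)\|_{\mathcal H}^2dt.$$
Hence $\beta=0$ and $w(0)=2$, so $\ell=\ell_*$ and $\ddot\xi=0$ by (25). Since $\bar U\to0$ in the past, $\xi=0$. Thus $\bar f=f_*$ and $\bar U=U_*$. The convergence of $f$ is strong because $\frac12\int\|f_*\|^2_{\mathcal H}dt=c_0$. ∎

### B. Upper bound

For $t\le t_1$ define $\varsigma$ by $\max_xU_x(x,t)=s_*(t)(1+\varsigma)$. Let $U^{t,y}$ solve (4) on the line, starting at time $t$ from the linear profile (15). The value $U^{t,y}(0,t_2)$ is continuous in $(t,y)$ and strictly increasing in $y$. Let $y(t)$ be the root of $U^{t,y}(0,t_2)=U(0,t_2)$, where it exists. Put
$$D_0(t)=|\varsigma|+|y|+\tau\sup_{[t,0]}\|b\|_k.$$
Let $D_\zeta$ be the same quantity after the Galilean transformation $U\mapsto U(x+\zeta t,t)-\zeta$ has been applied to the linear profile and the force. Put $D=\min_{|\zeta|\le1}D_\zeta$.

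Along a sequence as in Lemma 6, $b\to0$ on $[t_1,0]$. The limit points of $\max U_x(t_1)$ are at least $s_*(t_1)$. By (31) they are at most $[3\mu V(\ell_*,w_*)/2]^{1/3}=s_*(t_1)(1+O(\tau_1^{-2}))$. So eventually $|\varsigma|<\delta/3$.

Also $U(0,t_2)\to0$. By Lemma 2, $U^{t_1,y}(0,t_2)$ approaches the value of a smooth inviscid outer solution. This value increases strictly with $y$ and vanishes at $y=0$. So $y(t_1)$ exists and tends to zero.

It follows, by contradiction, that there is $c'>0$, depending on $\eta,\delta,t_1$, with the following property. On $\Omega$, outside an event of probability $e^{-(c_0+c')v^3}$,
$$D_0(t_1)<\delta,\qquad\|(U-U_*)(t_2)\|_{L^1}\le\eta/2,\qquad|U|\le C\ \text{ on }[t_1,0].$$
Discarding a further event of probability $e^{-v^4}$, we assume that the $1/4$-Hölder norm of $B:[-v,0]\to C^{k+3}$ is at most $v^2$. Both probabilities are much smaller than $e^{-\mathcal S}$.

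Go back in time from $t_1$. While $D\le\delta$, the root $y(t)$ stays bounded and continues continuously. Let $t_0$ be the first time at which $D=\delta$ or $\tau=v^{1-\alpha}$, and pass to the minimizing frame $\zeta$. There the linear data are admissible.

In both the old and the new frame the force is within $\delta$ of $B_*$ on $[-1,0]$. Comparing the $\cos x$ components gives $|\zeta|\le C\delta$. So $U(t_2)$ is still within $\eta$ of $U_*(t_2)$.

The difference $U^{t_0,y}-U$ solves a linear parabolic equation. It is initially nondecreasing and tends to $\pm\infty$ at $\pm\infty$. The number of zeros of such a solution does not increase [24]. So at $t_2$ it changes sign only once, at $x=-\zeta t_2$, from minus to plus.

Let $\psi$ be the ratio of the Hopf–Cole functions of $U$ and $U^{t_0,y}$. Then $2\epsilon\psi_x/\psi=U^{t_0,y}-U$, and by Lemma 2 the hypotheses of Lemma 3 hold. Lemmas 3(i), 4(a) and 5 yield a regular pair with
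$$r\ge-Cv^{-3}R,\qquad w(t_0)/\ell(t_0)=\max_xU_x(x,t_0). \tag{33}$$

Suppose that $\tau_0<v^{1-\alpha}$. Then $D_{\zeta'}(t_0)\ge\delta$ in the frame $\zeta'$ where $\dot\xi(0)=0$. The pair determines the linear profile, so $|\varsigma|+|y|\le C\Delta(t_0)$ in that frame. Lemma 4(c) gives $\omega+M_{k+1}\ln\tau_0\ge c\delta/\tau_0$. Since $\omega=|r|+O(\epsilon)$, (33) leaves the alternative
$$r\ge\frac{c\delta}{\tau_0}\qquad\text{or}\qquad M_{k+1}\ge\frac{c\delta}{\tau_0\ln\tau_0}. \tag{34}$$

The pair depends on the future of the force, so we discretize it. In the original frame, round $t_0$ up, and round the initial positions and velocities, to a grid of mesh $v^{-n}$. Near the instanton, Newton's equation in the variables $(x,\tau(\dot x-b))$ has Lipschitz constant $C/\tau$. Errors therefore grow at most like a power of $v$.

For a large fixed $n$, the rounding changes the pair, $r$ and $M_{k+1}$ by less than $v^{-10}$, and (30) remains valid. There are $v^C$ grid points.

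For a fixed grid point, the conditions on $r$ and $M_{k+1}$ involve only the force increments after the grid time. The second condition in (33) requires that $\max U_x$ reached $w/\ell-v^{-10}$ before that time. These events are independent. We have $V(t_0)=\frac2{3\mu}(w/\ell)^3(1+O(\tau_0^{-2}))$, so by (32) the past event has probability at most
$$\exp\big[-v^3V(t_0)+Cv^3\tau_0^{-5}+CR\big].$$
By (30) and (33), the grid point contributes at most $\exp[-\mathcal S+Cv^3\tau_0^{-5}+CR]$. If $\tau_0=v^{1-\alpha}$, this is at most $\exp[-\mathcal S+v^{3\alpha}]$.

Otherwise (34) supplies an extra factor $C\exp[-c\delta^2v^3\tau_0^{-3}\ln^{-2}\tau_0]$. It comes from (30) in the first case, and from the Gaussian bound on $M_{k+1}$ under $\mathsf Q$ in the second. This factor absorbs both error terms, because $\tau_0\ge\tau_1$ is large and $v/\tau_0\ge v^\alpha$. Summing over the grid,
$$\ln\mathsf P(\Omega)\le-\mathcal S+Cv^{3\alpha}.$$

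### C. Lower bound

Put $\bar\tau=v^{1-\alpha}$. With probability at least $e^{-Cv^{4\alpha}}$, a stationary profile has the form
$$U_{\rm st}=\bar\tau^{-1}\big[\sin x+O(v^{-\alpha})\big]\quad\text{in }C^k. \tag{35}$$
To see this, work in the original units and start from a profile bounded in $C^{k+3}$. Apply the force $v^{3\alpha}\sin x$, plus a noise with bounded time integral, during the time $v^{-2\alpha}$. The nonlinear and viscous terms contribute $O(1)$ by the usual energy estimates. The Cameron–Martin cost of this force is $Cv^{4\alpha}$.

Independently of $U_{\rm st}$, draw $\beta$ on $[-2\bar\tau,0]$ with its law under $\mathsf Q$. With probability at least $1/2$, its centered part is bounded in $C^{k+3}$ by $\tau^{1/2}v^{-3/2}\ln v$ and satisfies the Hölder bound used above. Then $M_{k+1}\le C\epsilon\ln v$.

Solve (25) backward from $x_\pm(0)=\pm\pi$ and $\dot\xi(0)=0$. Choose $w(0)$ so that $r=v^{3\alpha-3}$ when $\mathcal L$ is taken over $[-2\bar\tau,0]$. Lemma 4(c) gives $\Delta\le C\epsilon\tau\ln v$, and the force (26) has $\|b\|\le C\epsilon\ln^2v$.

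We choose $t_0$ and a shift $y$ so that $\dot x_\pm(t_0)=U_{\rm st}(x_\pm(t_0)+y)$. For each $t_0$ with $\bar\tau/2\le\tau_0\le2\bar\tau$, the sum of these two equations has a unique small root $y=o(1)$, continuous in $t_0$. Their difference reads $(1+o(1))/\tau_0=(1+o(1))/\bar\tau$. The intermediate value theorem gives a solution with $\tau_0=(1+o(1))\bar\tau$.

Round $t_0$, $y$ and the initial data of the pair to the grid, and solve (25) forward with the same $\beta$. Errors again grow at most like a power of $v$. The data $U_0=U_{\rm st}(\cdot+y)$ and the resulting force are admissible, and the pair is regular. Restricting $\mathcal L$ to $[t_0,0]$ changes $r$ by $O(v^{-3}R)$. So Lemma 5 gives
$$\Phi(\pi)\ge1+\tfrac12v^{3\alpha-3}.$$

It remains to locate the kink. The drift of $\beta$ is odd, so (25) and (26) give
$$|\xi|\le C\tau^{3/2}v^{-3/2}\ln v,\qquad\|b^e(t)\|_2\le C\tau^{1/2}v^{-3/2}\ln v.$$
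The functions $\tilde U(x,t)$ and $-\tilde U(-x,t)$ solve (16) with forces that differ by $2\,d\tilde b^e$. Subtract the equations and use (18):
$$|\tilde U^e(x,0)|\le C\tau_0^{-7/4}+C\int_{t_0}^0\tau^{-7/4}\|b^e\|_2\,dt\le Cv^{-3/2}\ln v.$$
By interpolation with (17), the first two derivatives of $\tilde U^e(\cdot,0)$ are $O(v^{\alpha-3/2})$.

The function $\tilde h(x,0)-\tilde h(x-2\pi,0)$ equals $\int_{-\pi}^\pi\tilde U^edx$ at $x=\pi$ and has slope close to $2$ there. So it vanishes at a point $x_s=\pi+O(v^{-3/2}\ln v)$. Since $\Phi'(\pi)=(\tilde U^e_x-\epsilon\tilde U^e_{xx})(\pi,0)$, we get $\Phi(x_s)=\Phi(\pi)+O(v^{2\alpha-3})$.

Lemmas 2 and 3(ii) now give $-2\epsilon U_x(x_s,0)\ge1+v^{-3}$. As $U_{xx}$ is bounded by a power of $v$, the inequality $-2\epsilon U_x>1$ holds on an interval of length $v^{-C}$.

For every fixed grid point, the law of $(U(\cdot-y,t_0),\beta)$ under $\mathsf Q$ is the product law from which we have sampled. This follows from stationarity and homogeneity. So for at least one grid point the construction succeeds with $\mathsf Q$-probability at least $v^{-C}e^{-Cv^{4\alpha}}$.

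On that event (30) gives $d\mathsf P/d\mathsf Q\ge\exp(-\mathcal S-Cv^{3\alpha})$. By homogeneity, $2\pi\mathsf P(\Omega)$ is the mean length of the set where $-2\epsilon U_x>1$. Hence
$$\ln\mathsf P(\Omega)\ge-\mathcal S-Cv^{4\alpha}.$$
Since $\alpha$ is arbitrarily small, the theorem is proved. ∎

## VI. Conclusion

Under condition (2), the exponent of the far left tail consists of the powers $a^{3/2}$, $a$ and $a^{1/2}$, with the coefficients (13). Everything else, including the fluctuations around the instanton, contributes less than any power of $a$. Since $d\mathcal S/da$ is of order $a^{1/2}$, the same expansion holds for the probability density averaged over bins of any fixed width.

The local exponent of the action is
$$\frac{d\ln\mathcal S}{d\ln a}=\frac32-\frac{3\gamma_0}4\Big(\frac a{2\nu}\Big)^{-1/2}+O(\nu/a),\qquad\gamma_0>0.$$
It tends to $3/2$ from below, as in the numerical results of [8,10]. By (9) and (12), the first correction is produced outside the shock: viscosity slows the particles while they are being accelerated along a concave velocity profile.

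The proof uses periodicity and condition (2). It does not cover the infinite line, where the instanton has the different long-time structure found in [8], and it does not determine the prefactor.
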